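# HJB equations with delay in the control: beyond partial smoothing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear stochastic systems with arbitrary, possibly pointwise, delays in both the state and the control. We prove that the value function is the unique mild solution of the HJB equation, with the Hamiltonian evaluated on the superdifferential in the control directions. We allow state-dependent running costs, unbounded controls and non-integrable smoothing rates. We also obtain a necessary and sufficient optimality condition and optimal feedbacks. For terminal costs, we find the sharp condition under which the value function is differentiable in the control directions. Two counterexamples show that the superdifferential cannot be replaced by a gradient, even under the original hypotheses of Gozzi and Masiero.

## 1. Introduction

Let $a$ and $b$ be finite matrix-valued measures on $[0,d]$, let $W$ be a Brownian motion in $\mathbb R^k$, and let $\sigma\in\mathbb R^{n\times k}$. Consider
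$$dy_s=\Big[\int_{[0,d]}a(d\theta)\,y_{s-\theta}+\int_{[0,d]}b(d\theta)\,u_{s-\theta}\Big]ds+\sigma\,dW_s,\qquad u_s\in U\subset\mathbb R^m. \tag{1}$$
The cost and the Hamiltonian are
$$J=\mathbb E\Big[\int_t^T\big(\ell(s,y_s)+c(u_s)\big)ds+\phi(y_T)\Big],\qquad H(p)=\inf_{w\in U}\{p\cdot w+c(w)\}.$$

Let $\Phi$ be the fundamental solution: $\Phi'=a*\Phi$, $\Phi(0)=I$, and $\Phi=0$ on $(-\infty,0)$. Put
$$\Gamma=\Phi\sigma,\qquad K(\tau)=\int_{[0,d]}\Phi(\tau-\theta)\,b(d\theta),\qquad Q_\tau=\int_0^\tau\Gamma(r)\Gamma(r)^*dr.$$
On $[0,T]$, $\Gamma$ is Lipschitz and $K$ has bounded variation. Negative powers of $Q_\tau$ are taken on its range.

### Previous results

Gozzi and Masiero [1, Theorem 6.3] consider $a=a_0\delta_0$, bounded continuous $\ell$ and $\phi$, and Lipschitz $H$, which forces $U$ to be bounded. They assume one of the following conditions.

- **(G1)** $b=b_0\delta_0+b_1(\theta)d\theta$ with $b_1\in L^2$, and all the matrices $e^{\tau a_0}b_0$ and $b_1(\theta)$ have range in $\operatorname{Im}\sigma$.
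- **(G2)** $\operatorname{Im}K(\tau)\subset\operatorname{Im}\sigma$ for all $\tau>0$.

Each gives the partial smoothing bound
$$\|Q_\tau^{-1/2}K(\tau)\|\le C\tau^{-\alpha},\qquad \alpha<1, \tag{2}$$
with $\alpha=1/2$. Their theorem asserts that there is a unique mild solution with a continuous derivative $\nabla^Bv$ in the control directions. Their optimal feedbacks require smoother data and a Lipschitz selection of minimizers.

The erratum [2] withdrew the state-dependent running cost. The subsequent results closest to ours are these.

- Gozzi and Masiero [3] treat pointwise control delay and Borel $\phi$. They require (2), bounded $U$, no state delay, and a running cost independent of the state.
- Bolli and de Feo [4] extend this theory to unbounded diffusion operators. They keep (2), bounded $U$, and a running cost independent of the state.
- The lifting method [5] admits running state costs under a lifted version of (2). For (1) with $a=a_0\delta_0$, the range condition in [5, §2.2] requires each curve $K(\tau+\cdot)\xi$ to have the form $e^{\,\cdot\,a_0}z$. This holds for all $\tau>0$ only when $b$ is concentrated at $0$. The stationary version [6] leaves control delays for future work.
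- Masiero and Tessitore [7] treat state delay, without control delay or running state cost.
- De Feo [8] obtains viscosity solutions with both delays, without differentiability. The $C^{1,1}$ theory of [9] requires regular costs and convexity-type assumptions.

### What is new

Theorem 1 gives existence, uniqueness, an optimality criterion and feedback laws without (2). It allows both delays, unbounded $U$, and running state costs. If $\sigma$ is onto, it needs no condition on $a$ or $b$, and $\ell,\phi$ need only be bounded and continuous.

Theorem 2 determines when $\nabla^BV$ exists for all terminal costs. In the nondegenerate case it also gives strong optimal feedbacks for every Borel selection, including bang-bang selections. Theorem 3 shows that the differentiability claim withdrawn in [2] is false.

We do not treat discontinuous $\phi$ or the abstract settings of [3–5]. For degenerate $\sigma$, we require the running cost to be differentiable in some directions, as specified in (A3).

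## 2. Results

### The state and the assumptions

As in the Volterra literature [10], we use the forward curve as the state. Let $\mathcal X=L^3([0,T],ds+\delta_T;\mathbb R^n)$, with norm $\|g\|=\|g\|_{L^3(ds)}+|g(T)|$. Write $K_r=K(\cdot-r)$ and $\Gamma_r=\Gamma(\cdot-r)$. For $f\in\mathcal X$, set
$$\begin{aligned}
X_s&=f+\int_t^sK_ru_r\,dr+\int_t^s\Gamma_r\,dW_r,\\
y_s&=f(s)+\int_t^sK(s-r)u_r\,dr+\int_t^s\Gamma(s-r)\,dW_r.
\end{aligned} \tag{3}$$
We write $X^0,y^0$ when $u=0$.

By variation of constants, $y$ solves (1) when $f$ is the solution with the same history and no further control or noise. In the notation of [1], $f(s)=(e^{(s-t)A}x)_0$, and the perturbation $x+B\xi$ becomes $f+K_t\xi$.

Integration by parts shows that $X$ has continuous paths in $\mathcal X$. The map $r\mapsto K_r$ has one-sided limits in operator norm. It therefore has relatively compact range and at most countably many discontinuities.

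A *control* is a progressive $U$-valued process with $\mathbb E\int_t^Tc(u_s)ds<\infty$, on any filtered space on which $W$ is a Brownian motion. It is *strong* if it is adapted to the increments of $W$ after time $t$. Let $V(t,f)$ be the infimum of $J(t,f;u)$ over strong controls.

We assume the following.

- **(A1)** The functions $\ell$ and $\phi$ are bounded and continuous. The set $U$ is nonempty and closed. The function $c:U\to\mathbb R$ is Borel and, after adding a constant, satisfies $c(w)\ge\kappa|w|^2$ for some $\kappa>0$.
- **(A2)** For all $\tau\le T$, $\operatorname{Im}K(\tau)\subset\mathcal R:=\bigcap_{r>0}\operatorname{Im}Q_r$.
- **(A3)** We can write $\ell(s,y)=\ell^{(1)}(s,y)+\ell^{(2)}(s,Py)$. Here $\ell^{(1)}$, $\nabla_y\ell^{(1)}$ and $\ell^{(2)}$ are bounded and continuous, and $P$ is a matrix such that $P\sigma$ is onto. Either term may be absent.

If $\sigma$ is onto, (A2) and (A3) are automatic. Without state delay, $\mathcal R$ is the Kalman space of $(a_0,\sigma)$, and each of (G1), (G2) and (2) implies (A2).

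In that case (A2) is also necessary for $V$ to be Lipschitz in the control directions for all data. To see this, take $U=\{0\}$, $\ell=0$, and a non-Lipschitz $\phi$ depending only on a coordinate orthogonal to $\mathcal R$.

Condition (A2) imposes no rate. It holds, for example, for
$$dy^1_s=(y^2_s+u_s+u_{s-1})\,ds,\qquad dy^2_s=dW_s,$$
where $\|Q_\tau^{-1/2}K(\tau)\|\asymp\tau^{-3/2}$.

### Mild solutions

A *modulus* is a nondecreasing function $\omega$ with $\omega(0+)=0$. Let $\mathcal S$ be the class of bounded continuous $v:[0,T]\times\mathcal X\to\mathbb R$ with the following properties for each $T'<T$.

- **(S1)** There is $L$ such that $|v(t,f+g)-v(t,f)|\le L\|g\|$ whenever $t\le T'$ and $g(T)\in\mathcal R$.
- **(S2)** For each $R$ there is a modulus $\omega_R$ such that
$$\lambda v(t,f+(1-\lambda)K_t\xi)+(1-\lambda)v(t,f-\lambda K_t\xi)-v(t,f)\le\lambda(1-\lambda)|\xi|\,\omega_R(|\xi|)$$
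whenever $t\le T'$, $\|f\|\le R$, $|\xi|\le1$ and $\lambda\in[0,1]$.

Thus $\xi\mapsto v(t,f+K_t\xi)$ is locally semiconcave. Denote its superdifferential at $0$ by $\partial v(t,f)$ and its one-sided directional derivative by $v'(t,f;\xi)$.

We use the following standard facts [11, §3.3]. The set $\partial v(t,f)$ is nonempty, compact and convex. For $t\le T'$, $\|f\|\le R$, and a possibly larger modulus,
$$\begin{gathered}
v'(t,f;\xi)=\min_{p\in\partial v(t,f)}p\cdot\xi,\\
v(t,f+K_t\xi)\le v(t,f)+v'(t,f;\xi)+|\xi|\,\omega_R(|\xi|)\qquad(|\xi|<1/2).
\end{gathered} \tag{4}$$
The set $\partial v(t,f)$ is a singleton exactly when the derivative $\nabla^Bv(t,f)$ exists.

Define
$$\mathcal Hv(t,f)=\min_{p\in\partial v(t,f)}H(p)=\inf_{w\in U}\{v'(t,f;w)+c(w)\}.$$
The infimum may be restricted to a countable set $U_0\subset U$ for which the pairs $(w,c(w))$ are dense in the graph of $c$. In particular, $\mathcal Hv$ is Borel. It is bounded for $t\le T'$.

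**Definition.** A *mild solution* is a function $v\in\mathcal S$ such that $v(T,f)=\phi(f(T))$ and
$$v(t,f)=\mathbb E\Big[v(s,X^0_s)+\int_t^s\big(\ell(r,y^0_r)+\mathcal Hv(r,X^0_r)\big)dr\Big],\qquad t\le s<T. \tag{5}$$

When $\nabla^Bv$ exists, letting $s\uparrow T$ gives the mild equation of [1], with a possibly improper time integral.

**Theorem 1.** *Assume (A1)–(A3).*

*(a) The value function $V$ is the unique mild solution. Moreover,*
$$|p|\le C\big(1+\|Q_{T-t}^{-1/2}K(T-t)\|\big)\qquad\text{for all }p\in\partial V(t,f).$$

*(b) Every control satisfies*
$$J(t,f;u)=V(t,f)+\mathbb E\int_t^T\max_{p\in\partial V(s,X_s)}\big\{p\cdot u_s+c(u_s)-H(p)\big\}\,ds. \tag{6}$$
*Hence $V$ is also the infimum over all controls. A control is optimal if and only if, $ds\otimes\mathbb P$-a.e., $u_s$ minimizes $p\cdot w+c(w)$ for every $p\in\partial V(s,X_s)$.*

*(c) If $U$ is convex and $c$ is convex and lower semicontinuous, an optimal control exists on some filtered space. If $c$ is also strictly convex, let $\gamma(p)$ be the unique minimizer of $p\cdot w+c(w)$. Then every optimal control obeys the feedback law $u_s=\gamma(p(s,X_s))$, for any selection $p$ of $\partial V$.*

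**Theorem 2.** *Assume (A2) and $\ell=0$. Fix $t<T$, put $\tau=T-t$, and consider the condition*
$$\operatorname{Im}K(\tau)\subset\operatorname{Im}\Gamma(\tau). \tag{7}$$

*(a) If (7) holds, then for all data satisfying (A1), $\nabla^BV(t,\cdot)$ exists everywhere and is continuous.*

*(b) Suppose (7) fails and $K$ is continuous at $\tau$. Then there are a segment $U$, a constant $c$, and $\phi\in C_b^\infty$ such that $\nabla^BV(t,0)$ does not exist.*

*(c) Suppose (A1) holds, $c$ is lower semicontinuous, and $\Gamma(r)$ is onto for all $r\in[0,T]$. For every Borel selection $\gamma$ of minimizers, the closed-loop equation with $u_s=\gamma(\nabla^BV(s,X_s))$ has a unique strong solution. This control is optimal.*

The condition on $\Gamma$ in (c) holds if $\sigma$ is onto and there is no state delay.

**Theorem 3.** *Consider the scalar system*
$$dy_s=(u_s-u_{s-2}-u_{s-4})\,ds+dW_s,\qquad T=5,\quad U=[-1,1].$$
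*There are costs satisfying (A1) for which $\nabla^BV(0,f)$ fails to exist at a constant curve $f$. The functions $H'$, $\phi$ and $\ell(s,\cdot)$ can be taken in $C_b^\infty$, uniformly in $s$.*

In the proofs, constants and moduli may change from line to line.

## 3. Preliminaries

Fix $w_0\in U$ and put $M=1+Tc(w_0)+2T\|\ell\|_\infty+2\|\phi\|_\infty$. Let $\mathcal U_t$ be the set of strong controls with
$$\mathbb E\Big(\int_t^Tc(u_s)\,ds\Big)^2\le2M^2.$$

**Lemma 4.** *We have $V(t,f)=\inf_{u\in\mathcal U_t}J(t,f;u)$.*

*Proof.* Let $u$ be strong. The process $Z_s=\mathbb E[\int_s^Tc(u_r)dr\mid\mathcal F_s]$ is continuous in the Brownian filtration. Set $\varrho=\inf\{s:Z_s\ge M\}\wedge T$, and let $\tilde u$ equal $u$ before $\varrho$ and $w_0$ afterwards. The cost increases by at most
$$\mathbb E[1_{\{\varrho<T\}}(M-Z_\varrho)]\le0.$$

Since $(T-\varrho)c(w_0)\le Z_\varrho$, the process $\tilde Z$ associated with $\tilde u$ satisfies $\tilde Z_s\le Z_s<M$ before $\varrho$. Afterwards $\tilde Z_s\le Tc(w_0)\le M$. Therefore
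$$\mathbb E\Big(\int_t^Tc(\tilde u_s)ds\Big)^2=2\,\mathbb E\int_t^Tc(\tilde u_s)\tilde Z_s\,ds\le2M^2.\qquad\square$$

For $u\in\mathcal U_t$ and $\|f\|\le R$, coercivity and (3) give
$$\begin{gathered}
\mathbb E\int_t^T|u_s|^2ds\le C,\qquad \mathbb E\|X_s-f\|\le C\sqrt{s-t},\\
\mathbb E|y_T|^2+\mathbb E\int_t^T|y_s|^2ds\le C_R.
\end{gathered} \tag{8}$$
Let $\mathcal C(g)$ be the random total cost of $u$ starting from $f+g$. Chebyshev's inequality, and uniform continuity of $\ell$ and $\phi$ on compact sets, give
$$\|\mathcal C(0)\|_{L^2(\mathbb P)}\le C,\qquad \|\mathcal C(g)-\mathcal C(0)\|_{L^2(\mathbb P)}\le\omega_R(\|g\|), \tag{9}$$
uniformly in $t$ and $u\in\mathcal U_t$.

Thus the functions $J(t,\cdot\,;u)$ and $V(t,\cdot)$ are equicontinuous. By separability, for each $s$ and $\varepsilon>0$ there is a countable Borel partition of $\mathcal X$ such that one control in $\mathcal U_s$ is $\varepsilon$-optimal on each cell.

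Conditioning at time $s$, and conversely pasting these controls, gives the dynamic programming principle
$$V(t,f)=\inf_{u\text{ strong}}\mathbb E\Big[\int_t^s\big(\ell(r,y_r)+c(u_r)\big)dr+V(s,X_s)\Big]. \tag{10}$$
The expectation in (10) is at most $J(t,f;u)$, so the infimum can be restricted to $\mathcal U_t$. Together, (8)–(10) show that $V$ is jointly continuous. It is clearly bounded.

## 4. Regularity of the value function

We estimate $V$ directly. The running cost is handled by the following lemma, whose proof uses the entropy and Fisher information argument going back to Föllmer [12].

**Lemma 5.** *Let $\zeta_s=\int_t^s\beta_rdr+S(W_s-W_t)$ take values in $\mathbb R^q$. Suppose $S$ is onto and $\beta$ is progressive, with $\|\beta\|^2:=\mathbb E\int_t^T|\beta_s|^2ds<\infty$. Let $F(s,x)$ be a bounded Borel vector field that is $C^1$ in $x$ with bounded gradient. Then*
$$\Big|\mathbb E\int_t^T\operatorname{div}F(s,\zeta_s)\,ds\Big|\le C_{S,T}(1+\|\beta\|)\Big(\mathbb E\int_t^T|F(s,\zeta_s)|^3ds\Big)^{1/3}.$$

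*Proof.* By a linear change of variables and a time shift, assume $SS^*=I$ and $t=0$. By truncation, assume $\beta$ is bounded.

Let $g_r$ be the density of $N(0,rI)$. Put $\zeta^\varepsilon_s=\zeta_s+\sqrt\varepsilon\,G$, where $G$ is an independent standard Gaussian vector. Define
$$\rho_s(x)=\mathbb E\,g_\varepsilon(x-\zeta_s),\qquad j_s(x)=\mathbb E[\beta_sg_\varepsilon(x-\zeta_s)],\qquad \Theta_s=\nabla\log(\rho_s/g_{s+\varepsilon}).$$
Then $\rho_s$ is the density of $\zeta_s^\varepsilon$. Itô's formula gives $\partial_s\rho=\frac12\Delta\rho-\operatorname{div}j$, and Cauchy–Schwarz gives $\int|j_s|^2/\rho_s\le\mathbb E|\beta_s|^2$.

For fixed $\varepsilon$, the functions $\rho$, $j$, their spatial derivatives, and $|\nabla\rho|^2/\rho$ have Gaussian decay. Jensen's inequality gives $|\log\rho_s(x)|\le C(1+|x|^2)$. We may therefore differentiate and integrate by parts:
$$\frac d{ds}\int\rho_s\log\frac{\rho_s}{g_{s+\varepsilon}}
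=-\frac12\int|\Theta_s|^2\rho_s+\int j_s\cdot\Theta_s
\le-\frac14\int|\Theta_s|^2\rho_s+\mathbb E|\beta_s|^2.$$
The relative entropy is nonnegative and vanishes at $s=0$. Hence $\int_0^T\!\int|\Theta_s|^2\rho_s\le4\|\beta\|^2$.

Another integration by parts gives
$$\mathbb E\operatorname{div}F(s,\zeta_s^\varepsilon)=\mathbb E\Big[F(s,\zeta_s^\varepsilon)\cdot\Big(\frac{\zeta_s^\varepsilon}{s+\varepsilon}-\Theta_s(\zeta_s^\varepsilon)\Big)\Big].$$
Here $\|\zeta^\varepsilon_s/(s+\varepsilon)\|_{L^2(\mathbb P)}\le(\sqrt q+\|\beta\|)s^{-1/2}$. Apply Hölder's inequality, using $s^{-1/2}\in L^{3/2}(0,T)$, and let $\varepsilon\to0$. $\square$

**Lemma 6.** *Let $u\in\mathcal U_t$ and $\|f\|\le R$. Put $\Lambda(g)=\mathbb E\int_t^T\ell(s,y_s+g(s))ds$. For bounded $g$ and $\lambda\in[0,1]$,*
$$|\Lambda(g)-\Lambda(0)|\le C\|g\|_{L^3(ds)},$$
$$|\lambda\Lambda((1-\lambda)g)+(1-\lambda)\Lambda(-\lambda g)-\Lambda(0)|\le\lambda(1-\lambda)\|g\|_\infty\,\omega_R(\|g\|_\infty).$$
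*Both estimates are uniform in $t$ and $u$, and $C$ is independent of $f$.*

*Proof.* Set $\psi(\theta)=\Lambda(\theta g)$. When $\psi$ is $C^1$, it suffices to show that, for $|\theta|\le1$,
$$|\psi'(\theta)|\le C\|g\|_{L^3(ds)},\qquad|\psi'(\theta)-\psi'(0)|\le\|g\|_\infty\,\omega_R(\|g\|_\infty). \tag{11}$$
For $\ell^{(1)}$, this follows by differentiating and using (8).

For $\ell^{(2)}$, first mollify in space. This preserves the sup bound and local equicontinuity, and the conclusions of the lemma pass to the limit.

The process $y-f$ solves (1) with zero history. By Young's inequality for convolution with a finite measure, its drift is bounded in $L^2(ds\otimes\mathbb P)$, uniformly over $u\in\mathcal U_t$. Thus Lemma 5 applies to $\zeta=P(y-f)$, with $S=P\sigma$. Now
$$\psi'(\theta)=\mathbb E\int_t^T\operatorname{div}F_\theta(s,\zeta_s)ds,\qquad
F_\theta(s,x)=\ell^{(2)}\big(s,x+Pf(s)+\theta Pg(s)\big)\,Pg(s).$$
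Applying Lemma 5 to $F_\theta$ gives the first bound in (11). Applying it to $F_\theta-F_0$, and using (8), gives the second. $\square$

The terminal cost is handled by a classical Cameron–Martin shift, applied to the control as well as the noise.

**Proposition 7.** *We have $V\in\mathcal S$. If $\tau=T-t>0$ and $g(T)\in\operatorname{Im}Q_\tau$, then*
$$|V(t,f+g)-V(t,f)|\le C\big(|Q_\tau^{-1/2}g(T)|+\|g\|_{L^3(ds)}\big). \tag{12}$$

*Proof.* By continuity we may take $g$ bounded. Set
$$h_r=\Gamma(T-r)^*Q_\tau^{-1}g(T),\qquad\tilde g=g-\int_t^T\Gamma_rh_r\,dr.$$
Both are linear in $g$, and
$$\tilde g(T)=0,\qquad\|h\|_2=|Q_\tau^{-1/2}g(T)|,\qquad\|g-\tilde g\|_\infty\le C\|h\|_2.$$

Fix $u\in\mathcal U_t$, viewed as a functional of $W$, and put $W^h=W+\int_t^\cdot h_rdr$. Start from $f+g$ and use the strong control $u(W^h)$. The resulting path $y$ is the path started from $f+\tilde g$, driven by $W^h$, and controlled by $u(W^h)$.

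With $\mathcal E_h=\exp(\int h\cdot dW-\frac12\|h\|_2^2)$, the Cameron–Martin theorem gives
$$\begin{aligned}
V(t,f+g)&\le\mathbb E[\mathcal E_h\,\mathcal C(\tilde g)]\\
&=\mathbb E[\mathcal E_h\,\mathcal C(0)]+\big(\Lambda(\tilde g)-\Lambda(0)\big)+\mathbb E\big[(\mathcal E_h-1)(\mathcal C(\tilde g)-\mathcal C(0))\big].
\end{aligned} \tag{13}$$
For bounded $\|h\|_2$,
$$\|\mathcal E_h-1\|_{L^2}\le C\|h\|_2,\qquad\Big\|\mathcal E_h-1-\int h\cdot dW\Big\|_{L^2}\le C\|h\|_2^2.$$
Also $|\mathcal C(\tilde g)-\mathcal C(0)|\le2T\|\ell\|_\infty$. If $\|h\|_2\le1$, Lemma 6 therefore bounds (13) by
$$J(t,f;u)+C\big(\|h\|_2+\|g\|_{L^3(ds)}\big).$$
Take the infimum over $u$, and then exchange $f$ and $f+g$. Subdividing the segment between them removes the restriction on $h$. This proves (12).

For $e\in\mathcal R$, the quantity $|Q_\tau^{-1/2}e|$ is nonincreasing in $\tau$. Hence (S1) follows.

For (S2), take $g=K_t\xi$, so that $\|h\|_2+\|\tilde g\|_\infty\le C_{T'}|\xi|$. Apply (13) to $(1-\lambda)g$ and $-\lambda g$ with the same $u$, and average with weights $\lambda$ and $1-\lambda$.

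In the first term, the parts linear in $h$ cancel. What remains is at most $J(t,f;u)+C\lambda(1-\lambda)|\xi|^2$. The second and third terms contribute at most $\lambda(1-\lambda)|\xi|\omega_R(|\xi|)$, by Lemma 6 and (9) respectively. Taking the infimum over $u$ proves (S2). $\square$

The bound in Theorem 1(a) is (12) with $g=K_t\xi$.

## 5. The HJB equation and the fundamental identity

**Proposition 8.** *Let $u$ be any progressive $\mathbb R^m$-valued process with $\mathbb E\int_t^T|u_s|^2ds<\infty$, on any filtered space. Put*
$$\varphi(s)=\mathbb E\Big[V(s,X_s)+\int_t^s\ell(r,y_r)dr\Big],$$
$$m_s=\min_{p\in\partial V(s,X_s)}\{H(p)-p\cdot u_s\}=\inf_{w\in U}\{V'(s,X_s;w-u_s)+c(w)\}.$$
*Then $\varphi$ is locally absolutely continuous on $[t,T)$, and $\varphi'(s)=-\mathbb E\,m_s$ for almost every $s$.*

*Proof.* Let $I=[s-\delta,s]\subset[t,T']$, where $T'<T$. For a path $w:I\to U$, put $\eta_r=\int_{s-\delta}^rK(r-\rho)(w_\rho-u_\rho)d\rho$ and
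$$\begin{aligned}
\Delta(w)={}&\int_I\big[c(w_r)+\ell(r,y_r+\eta_r)-\ell(r,y_r)\big]dr\\
&+V\Big(s,X_s+\int_IK_r(w_r-u_r)dr\Big)-V(s,X_s).
\end{aligned}$$
Apply (10) conditionally on $\mathcal F_{s-\delta}$. If $w$ is constant in time, finitely valued and $\mathcal F_{s-\delta}$-measurable, then
$$\varphi(s-\delta)-\varphi(s)\le\mathbb E\Delta(w). \tag{14}$$
Choosing a $\delta^2$-optimal control according to the cell containing $X_{s-\delta}$ gives a process $w^\delta$ with
$$\varphi(s-\delta)-\varphi(s)\ge\mathbb E\Delta(w^\delta)-\delta^2. \tag{15}$$
By (S1) and coercivity,
$$\Delta(w)\ge\int_I\big(\tfrac12c(w_r)-C-C|u_r|\big)dr,\qquad\Delta(w_0)\le C\int_I(1+|u_r|)dr. \tag{16}$$
Thus $|\varphi(s-\delta)-\varphi(s)|\le C\int_I(1+\mathbb E|u_r|)dr$, which proves absolute continuity.

Almost every $s$ has the following three properties: $\varphi'(s)$ exists, $r\mapsto K_r$ is continuous at $s$, and $s$ is a Lebesgue point of $r\mapsto(u_r,y_r)\in L^1(\mathbb P)$. Fix such an $s$. Choose a sequence $\delta\to0$ along which
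$$e_\delta=\delta^{-1}\int_I\big(|u_r-u_s|+|y_r-y_s|\big)dr$$
has summable expectations. Then $e_\delta\to0$ almost surely, and $\sup_\delta e_\delta$ is integrable.

Let $\bar w$ and $\bar c$ be the averages of $w$ and $c(w)$ over $I$. Almost surely, for every $N$, we have
$$\Delta(w)/\delta=\bar c+V'(s,X_s;\bar w-u_s)+o(1) \tag{17}$$
uniformly over paths $w$ with $\bar c\le N$. Indeed, $\sup_I|\eta|=O(\delta)$, so the term involving $\ell$ is $o(\delta)$. Moreover,
$$\int_IK_r(w_r-u_r)dr=\delta K_s(\bar w-u_s)+o(\delta).$$
Finally, (S1) makes the difference quotients of $V$ converge locally uniformly in the direction.

Since $V'(s,X_s;\cdot)$ is concave, Jensen's inequality shows that the right side of (17) is at least $m_s+o(1)$. If $\bar c>N$, then (16) gives $\Delta(w)/\delta\ge m_s$, provided $N$ is large enough for the given sample point. Hence $\liminf\Delta(w^\delta)/\delta\ge m_s$ almost surely. Fatou's lemma, justified by (16), and (15) give $-\varphi'(s)\ge\mathbb Em_s$.

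Conversely, let $w$ be finitely valued and $\mathcal F_{s_0}$-measurable for some $s_0<s$. By (14), (17) and dominated convergence,
$$-\varphi'(s)\le\mathbb E\big[V'(s,X_s;w-u_s)+c(w)\big].$$
By approximation, this also holds for finitely valued $\mathcal F_{s-}$-measurable $w$. Up to null sets, $X_s$ is $\mathcal F_{s-}$-measurable by continuity, and so is $u_s$ by the Lebesgue point property. Choose $w$ optimally among the first $N$ points of $U_0$ and let $N\to\infty$. This gives $-\varphi'(s)\le\mathbb Em_s$. $\square$

Taking $u=0$ shows that $V$ satisfies (5). For a control $u$, the difference $c(u_s)-m_s$ is the nonnegative integrand in (6). Integrating up to $T'$ and letting $T'\uparrow T$ proves Theorem 1(b).

*Proof of Theorem 1(c).* Take a minimizing sequence $u^j\in\mathcal U_t$ and set $A^j=\int_t^\cdot u^j_rdr$. By (8), the laws of $(W,A^j)$ are tight on the space of continuous paths. In any weak limit $(W,A)$, the process $W$ is a Brownian motion for the joint filtration.

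Extend $A\mapsto\int c(\dot A_s)ds$ by $+\infty$ unless $A$ is absolutely continuous with $\dot A\in U$ almost everywhere. Convexity, lower semicontinuity and coercivity make this functional lower semicontinuous under uniform convergence. Since $K$ and $\Gamma$ have bounded variation, each $y_s$ is a continuous function of $(W,A)$.

Thus a progressive version of $\dot A$ has cost at most $V(t,f)$. By (b), it is optimal. The feedback law also follows from (b). $\square$

## 6. Uniqueness

Let $v$ be a mild solution, and fix $t<T'<T$.

**Step 1: $v\le V$.** Fix $w\in U$ and put $g=K_tw$. By (5) and (S1), the function
$$\psi(r,\theta)=\mathbb E\,v(r,X^0_r+\theta g)$$
is Lipschitz on $[t,T']\times\mathbb R$. Almost everywhere,
$$\partial_r\psi=-\mathbb E\big[\ell(r,y^0_r+\theta g(r))+\mathcal Hv(r,X^0_r+\theta g)\big],$$
$$\partial_\theta\psi\ge\mathbb E\,v'(r,X^0_r+\theta g;w)-L\|g-K_rw\|.$$
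Add these relations and use $v'(\cdot\,;w)+c(w)\ge\mathcal Hv$. By Fubini's theorem, we can integrate along $\theta=\theta_0+r-t$ for almost every $\theta_0$. Letting $\theta_0\to0$ gives, for $s\le T'$,
$$\begin{aligned}
v(t,f)\le\mathbb E\Big[&v\big(s,X^0_s+(s-t)g\big)\\
&+\int_t^s\big(\ell(r,y^0_r+(r-t)g(r))+c(w)+L|w|\,\|K_t-K_r\|\big)dr\Big].
\end{aligned} \tag{18}$$

Let $u$ be a finitely valued adapted step control. Apply (18) conditionally on the successive intervals of a partition refining its steps. Write $\pi(r)$ for the left endpoint of the interval containing $r$. The resulting state is (3) with $K_r$ replaced by $K_{\pi(r)}$, and the accumulated error is at most $C\int_t^{T'}\|K_{\pi(r)}-K_r\|dr$.

Let the mesh tend to zero, using that $K$ and $r\mapsto K_r$ are continuous almost everywhere. Then let $T'\uparrow T$. We obtain $v(t,f)\le J(t,f;u)$.

For any strong control, $(u,c(u))$ is an $L^1(ds\otimes\mathbb P)$ limit of finitely valued adapted step processes taking values in the graph of $c$. Their costs converge. Hence $v\le V$.

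**Step 2: $v\ge V$.** A feedback built from $v$ may be discontinuous. We apply it at Poisson times, which makes the closed-loop equation solvable.

For $\varepsilon\in(0,1)$, let $\chi(r,x)$ be the first $w\in U_0$ satisfying
$$v'(r,x;w)+c(w)\le\mathcal Hv(r,x)+\varepsilon.$$
The map $\chi$ is Borel. By coercivity, $\chi$ and $c(\chi)$ are bounded for $r\le T'$, uniformly in $\varepsilon$.

Let $N$ be a Poisson process of rate $1/\varepsilon$, independent of $W$. Define, jump by jump,
$$u_r=\chi(r,X^\varepsilon_{r-}),\qquad X^\varepsilon_s=X^0_s+\int_{(t,s]}\varepsilon K_ru_r\,dN_r.$$
Define $y^\varepsilon$ in the same way, with $K(s-r)$ in place of $K_r$. Conditionally on $N$, apply (5) between consecutive jumps. Compensating the sum of the jumps gives
$$\begin{aligned}
v(t,f)=\mathbb E\Big[v(T',X^\varepsilon_{T'})+\int_t^{T'}\Big(&\ell(r,y^\varepsilon_r)+\mathcal Hv(r,X^\varepsilon_r)\\
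&-\frac{v(r,X^\varepsilon_r+\varepsilon K_ru_r)-v(r,X^\varepsilon_r)}{\varepsilon}\Big)dr\Big].
\end{aligned} \tag{19}$$

Let $X,y$ be given by (3) with this same process $u$. For fixed $s$ and $\theta$, both $(X^\varepsilon_s-X_s)(\theta)$ and $y_s^\varepsilon-y_s$ are integrals of bounded predictable processes against $\varepsilon\,dN_r-dr$. Their second moments are $O(\varepsilon)$, and their fourth moments are bounded. Consequently
$$\sup_{s\le T'}\mathbb E\big(\|X^\varepsilon_s-X_s\|+|y^\varepsilon_s-y_s|\big)\to0.$$
In particular, $\mathbb E\|X^\varepsilon_s\|$ is bounded. Also $(X_s^\varepsilon-X_s)(T)\in\mathcal R$.

On $\{\|X_r^\varepsilon\|\le R\}$, (4) bounds the quotient in (19) above by $v'(r,X^\varepsilon_r;u_r)+C\omega_R(C\varepsilon)$. On the complement, which has probability at most $C/R$, both the quotient and $v'$ are bounded. The choice of $\chi$ and (S1) therefore give, as $\varepsilon\to0$,
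$$v(t,f)\ge\mathbb E\Big[v(T',X_{T'})+\int_t^{T'}\big(\ell(r,y_r)+c(u_r)\big)dr\Big]-o(1). \tag{20}$$
Choose $\varepsilon$ so that the error is at most $T-T'$. By Proposition 8, the expectation in (20), with $V$ in place of $v$, is at least $V(t,f)$. Hence
$$(v-V)(t,f)\ge\mathbb E\,(v-V)(T',X_{T'})-(T-T'). \tag{21}$$

By (20), $\mathbb E\int_t^{T'}|u_r|^2dr$ is bounded independently of $T'$. The vectors $K_r\xi$ with $|\xi|\le1$ have compact closed convex hull, and $X^0$ has continuous paths. The laws of $X_{T'}$ are therefore tight in $\mathcal X$.

The function $v-V$ is bounded, continuous, and zero at time $T$. Thus the right side of (21) tends to zero as $T'\uparrow T$. This completes the proof of Theorem 1. $\square$

## 7. Proof of Theorem 2

Since $\ell=0$, we can write $V(t,f)=\bar V(t,f(T))$.

**(a)** Fix $\xi$, and write $e=K(\tau)\xi=\Gamma(\tau)\eta$. We have
$$\operatorname{Im}Q_\tau=\operatorname{span}\{\operatorname{Im}\Gamma(r):0\le r<\tau\}.$$
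Hence $\operatorname{Im}Q_{\tau-\delta}=\operatorname{Im}Q_\tau$ for small $\delta$. By (12), $\bar V(t+\delta,\cdot)$ is Lipschitz along this subspace, uniformly for small $\delta$. Put
$$G_\delta=\int_t^{t+\delta}\Gamma(T-r)dW_r,\qquad e_\delta=\frac1\delta\int_t^{t+\delta}\Gamma(T-r)\eta\,dr,\qquad F(z)=\mathbb E\bar V(t+\delta,z+G_\delta).$$
Then $|e-e_\delta|\le C\delta$, and (5) gives $|\bar V(t,\cdot)-F|\le C\delta$.

Apply the Cameron–Martin theorem with $h=(\varepsilon\eta/\delta)1_{[t,t+\delta]}$:
$$\begin{aligned}
&F(z+\varepsilon e_\delta)-2F(z)+F(z-\varepsilon e_\delta)\\
&\qquad=\mathbb E\Big[(\mathcal E_h-1)\big(\bar V(t+\delta,z+G_\delta)-\bar V(t+\delta,z+G_\delta-\varepsilon e_\delta)\big)\Big].
\end{aligned}$$
Taking $\delta=\varepsilon^{4/3}$ yields
$$|\bar V(t,z+\varepsilon e)-2\bar V(t,z)+\bar V(t,z-\varepsilon e)|\le C\big(\delta+\varepsilon\delta+\varepsilon^2\delta^{-1/2}\big)\le C\varepsilon^{4/3}.$$
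Thus $V'(t,f;\xi)+V'(t,f;-\xi)=0$ for every $\xi$. By (4), $\partial V(t,f)$ is a singleton. The inequality in (4) passes to limits in $f$, so the bounded map $\nabla^BV(t,\cdot)$ has closed graph and is continuous.

**(b)** Choose $\nu$ and $\xi$ with $\Gamma(\tau)^*\nu=0$ and $\nu\cdot K(\tau)\xi=1$. Take $U=[-1,1]\xi$ and $\phi(y)=\phi_0(\nu\cdot y)$, where $\phi_0(x)=e^{-x^2}$. We omit the constant control cost.

Start from $f=\varepsilon K_t\xi$ and write $u_s=\alpha_s\xi$. Then $x_s=\nu\cdot X_s(T)$ satisfies
$$dx_s=\beta_s\alpha_s\,ds+\mu_s\cdot dW_s,\qquad x_t=\varepsilon,$$
where $\beta_s=\nu\cdot K(T-s)\xi$ and $\mu_s=\Gamma(T-s)^*\nu$. As $s\downarrow t$, we have $\beta_s\to1$ and $|\mu_s|\le C(s-t)$. Define
$$D_s=\int_t^s|\beta_r|dr+\int_t^s\mu_r\cdot dW_r,\qquad R^\varepsilon=\max\Big\{|\varepsilon|+D_T,\ \max_{t\le s\le T}(D_T-D_s)\Big\}.$$
We claim that
$$V(t,\varepsilon K_t\xi)=\mathbb E\,\phi_0(R^\varepsilon). \tag{22}$$

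Use the convention $\operatorname{sgn}0=-1$. For any control, Tanaka's formula and Skorokhod's reflection lemma express $|x_T|$ by the formula defining $R^\varepsilon$, with two changes. The drift $|\beta|$ becomes $\operatorname{sgn}(x)\beta\alpha\le|\beta|$, and $W$ becomes the Brownian motion $\int\operatorname{sgn}(x)\,dW$. Thus $|x_T|$ is stochastically dominated by $R^\varepsilon$. This proves “$\ge$” in (22).

For the converse, take a partition $(t_i)$ and use $\alpha_s=\operatorname{sgn}(x_{t_i})\operatorname{sgn}(\beta_s)$ on $[t_i,t_{i+1})$. Then
$$|x_{t_{i+1}}|\ge\big(|x_{t_i}|+\tilde D_{t_{i+1}}-\tilde D_{t_i}\big)^+,$$
where $\tilde D$ has the law of $D$. Iterating and letting the mesh tend to zero proves (22).

The martingale part of $D$ has quadratic variation $O((s-t)^3)$. It is therefore $o(s-t)$ almost surely as $s\downarrow t$. Hence, for some deterministic $s_0>t$, we have $D>0$ on $(t,s_0]$ with positive probability.

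The later martingale increments are independent of the past, and they stay in any prescribed neighbourhood of zero with positive probability. So the event
$$\Omega_0=\{D_s>0\text{ for all }s\in(t,T]\}$$
has positive probability. On $\Omega_0$ we have $R^\varepsilon=|\varepsilon|+D_T$, while $R^\varepsilon\ge R^0$ everywhere. By (22),
$$V'(t,0;\pm\xi)\le\mathbb E\big[1_{\Omega_0}\phi_0'(D_T)\big]<0.$$
Thus $\nabla^BV(t,0)$ does not exist.

**(c)** By (a), $\nabla^BV(s,f)$ exists and is a Borel function of $(s,f(T))$. With $z_s=X_s(T)$, the closed-loop equation reduces to
$$dz_s=K(T-s)\,\gamma(\nabla^BV(s,z_s))\,ds+\Gamma(T-s)\,dW_s.$$
On each $[t,T']$, the drift is bounded and Borel. The noise coefficient is continuous, uniformly nondegenerate, and independent of $z$. By Veretennikov's theorem [13], such an equation has a unique strong solution.

Proposition 8 gives $\mathbb E\int_t^{T'}c(u_s)ds=V(t,f)-\mathbb EV(T',X_{T'})$, which is bounded in $T'$. Thus $u$ is a control on $[t,T]$. It is optimal by (6). $\square$

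**Consequence for [1].** Consider
$$dy^1_s=y^2_s\,ds,\qquad dy^2_s=\Big(\int_0^1u_{s-\theta}\,d\theta\Big)ds+dW_s.$$
This system satisfies (G1), and hence (2). With $\tau_1=\min(\tau,1)$,
$$\Gamma(\tau)=(\tau,1)^\top,\qquad K(\tau)=\tau_1\,(\tau-\tau_1/2,\,1)^\top.$$
So (7) fails for every $\tau>0$.

The solution asserted in [1, Theorem 6.3] has the form $\bar v(t,f(T))$, with $\nabla\bar v$ bounded and continuous for $t\le T'<T$. It would belong to $\mathcal S$ and satisfy (5), so it would equal $V$. For the data of part (b), this is impossible. Thus that theorem fails for degenerate noise even when $\ell=0$.

The gap is in the proof of [1, Lemma 5.4]. There the Gaussian variable must be shifted by $e^{-sa_0}K(t)\xi$, rather than by $K(t)\xi$.

## 8. Proof of Theorem 3

Here $K=1_{[0,2)}-1_{[4,\infty)}$ and $\Gamma=1_{[0,\infty)}$. Write $\mathsf G_r$ for the transition semigroup of Brownian motion.

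**Control cost.** Choose a smooth even concave function $H$ with $H=0$ on $[-1,1]$ and $H'=-1$ on $[2,\infty)$. For $|w|\le1$, set $c(w)=\sup_p\{H(p)-pw\}$. Then $c$ is even, convex and continuous, with $c(0)=0$ and $c(w)\ge|w|$. By convex duality, its Hamiltonian is $H$, with minimizer $H'(p)$.

**Terminal cost.** Let $\phi=A\tanh$, with $A$ to be chosen. Define
$$\psi_3(z)=\inf_u\mathbb E\Big[\int_3^5c(u_s)ds+\phi\Big(z+\int_3^5u_sds+W_5-W_3\Big)\Big],\qquad\psi=\mathsf G_2\psi_3\in C_b^\infty.$$
Since $c$ is bounded, $A^{-1}\mathsf G_1\psi$ converges uniformly as $A\to\infty$. The limit is bounded and tends to $\pm1$ at $\pm\infty$, so its restriction to $\mathbb Z$ is not convex. We can therefore fix $z_0$ and a large $A$ such that
$$c(1)+\mathsf G_1\psi(z_0+1)+\mathsf G_1\psi(z_0-1)<2\,\mathsf G_1\psi(z_0). \tag{23}$$

**Running cost.** Let $\rho$ be smooth, equal to $1$ near $s=1$ and to $0$ near $s=2$. On $[1,2]\times\mathbb R$, set
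$$F(s,y)=\rho(s)\Big[\psi(y)-(s-1)\big(\tfrac12\psi''(y)+H(\psi'(y))\big)\Big],\qquad
\ell=-\big(F_s+\tfrac12F_{yy}+H(F_y)\big).$$
Then $\ell$ vanishes at $s=1$ and $s=2$. Extend it by zero to other times. It is bounded, continuous, and has bounded spatial derivatives of all orders.

Consider the problem on $[1,2]$ with dynamics $dy=u\,ds+dW$, running cost $\ell+c$, and no terminal cost. Itô's formula and the Lipschitz feedback $H'(F_y)$ show that its value at time $1$ is $F(1,\cdot)=\psi$.

**Reduction to $[0,1]$.** Start at time $0$ from $f=z_0+\varepsilon K_0$, and put $x_s=\varepsilon+\int_0^su_rdr$ for $s\le1$. Then
$$y_s=z_0+x_1+\int_1^su_rdr+W_s\quad(1\le s<2),\qquad y_5=z_0-x_1+\int_3^5u_rdr+W_5.$$
The control on $[1,2]$ affects only the running cost, and the control on $[3,5]$ affects only the terminal cost. On $[2,3]$ it affects neither, so zero is optimal there. By (10), the function $v(\varepsilon)=V(0,z_0+\varepsilon K_0)$ satisfies
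$$v(\varepsilon)=\inf_u\mathbb E\Big[\int_0^1c(u_s)ds+\Psi(W_1,x_1)\Big],\qquad\Psi(z,x)=\psi(z_0+z+x)+\psi(z_0+z-x).$$
Both $v$ and $\Psi(z,\cdot)$ are even, and $|\Psi(z,x)-\Psi(z,0)|\le Cx^2$. Using the control $u=1$, (23) gives
$$v(0)\le\mathbb E\Psi(W_1,0)-2\eta$$
for some $\eta>0$.

**Failure of differentiability.** Let $\varepsilon>0$ be small, and let $u$ be $\varepsilon^2$-optimal for $v(0)$, with trajectory $x$ starting at $0$. Then
$$\mathbb E\Psi(W_1,x_1)\le\mathbb E\Psi(W_1,0)-\eta,$$
so $\mathbb Ex_1^2\ge\eta/C$. Since $|x_1|\le1$, it follows that $\mathbb P(|x_1|\ge\varepsilon)\ge\eta'$, with $\eta'>0$ independent of small $\varepsilon$.

The path $\tilde x_s=\max(|x_s|,\varepsilon)$ starts at $\varepsilon$ and is generated by the strong control
$$\tilde u_s=\operatorname{sgn}(x_s)\,u_s\,1_{\{|x_s|>\varepsilon\}}.$$
Because $c$ is even and $c(w)\ge|w|$, the saving in control cost is
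$$\int_0^1c(u_s)1_{\{|x_s|\le\varepsilon\}}ds\ge\varepsilon\,1_{\{|x_1|\ge\varepsilon\}}.$$
The term $\Psi$ changes by at most $C\varepsilon^2$. Therefore
$$v(\pm\varepsilon)\le v(0)-\eta'\varepsilon+C\varepsilon^2.$$
Hence $v$ is not differentiable at $0$, and $\nabla^BV(0,z_0)$ does not exist. $\square$
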